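\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}

\begin{document}
\title{Critical mass of neutron stars : a proof without spatial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least mass with which a star can approach a horizon through equilibrium states is bounded in full general relativity, with no spatial symmetry and no specified equation of state. For matter that obeys the strong energy condition and has Tolman density at most $s$, the critical Tolman mass is exactly $(36\pi s)^{-1/2}$. The same sharp inequality shows that a static horizon hidden inside a lighter body cannot be cold. Replacing the density bound by the Pauli principle, we prove the inequality $M_{crit}>\xi M_P^3/m_n^2$, obtained heuristically by Majumdar with $\xi$ undetermined. It holds with $\xi=0.078$ for bound fluid stars of any shape, temperature and stationary internal motion, and with $\xi=0.100$ for static ones. The hypotheses allow no value above $0.185$. Neither quantum gravity nor an embryonic horizon is assumed.
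\end{abstract}

\section{Introduction}

Neutron stars spin, and newly formed ones are expected to be hot and stirred by internal flows. The theory of their critical mass is nonetheless largely a theory of cold, static spheres. The scale $M_P^3/m_n^2\simeq1.85\,M_\odot$, with $M_P$ the Planck mass and $m_n$ the neutron mass, goes back to Chandrasekhar and Landau \cite{landau}. Oppenheimer and Volkoff \cite{ov} found the coefficient $0.38$ for a sphere of free neutrons. Rhoades and Ruffini \cite{ruff} used causality to bound the mass of a sphere from above, and Sun and Lattimer \cite{sun} have recently extended their variational analysis. The corresponding limits for rapid rotation are numerical \cite{rot}.

Majumdar \cite{pm} asked instead for the \emph{minimum} mass at which a horizon forms, and sought an answer independent of both the nuclear forces and the interior metric. He proposed
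\begin{equation}
\frac{M_{crit}}{M_P}>\xi\,\frac{A_{Cn}}{A_P}=\xi\,\frac{M_P^2}{m_n^2}~, \label{maj}
\end{equation}
where $A_{Cn}$ is the squared Compton length of the neutron and $A_P$ the Planck area. His argument postulates a tiny horizon inside the star and extrapolates to it a stability criterion from loop quantum gravity. He describes parts of the argument as heuristic, and it leaves $\xi$ open. The question is whether (\ref{maj}) can be proved, with a definite $\xi$, for stars of arbitrary shape and motion.

We show that it can, for contraction through equilibrium states. The first step is an inequality for the minimum $f_0$ of $f=-g_{tt}$. If the Tolman density is at most $s$ and its integral is $M_T$, then
\begin{equation}
f_0+2\kappa r_H\;\geq\;1-\left(\frac{M_T}{M_*}\right)^{2/3},\qquad M_*=\frac{1}{\sqrt{36\pi s}}~. \label{main}
\end{equation}
This holds for stationary bodies without a horizon, where $r_H=0$. It also holds for static bodies around a horizon of area $4\pi r_H^2$ and surface gravity $\kappa$, where $f_0=0$. The constant $36\pi$ is optimal. The second step derives a density bound from the Pauli principle and yields (\ref{maj}) for the ADM mass, with a $\xi$ that is within a factor $2.4$ of the best possible.

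The closest results to (\ref{main}) that we know assume spherical symmetry. Hod \cite{hod} bounds the interior redshift of a static sphere by its radius and greatest density. For horizons surrounded by matter, Visser \cite{visser} obtains the upper bound $2\kappa r_H\leq1$, and Riojas and Strassler \cite{riojas} the lower bound $\kappa\geq1/4M$ for certain concentric shells. Our main tools are Talenti's level set method \cite{talenti} and the isoperimetric inequality proved for static spacetimes by Borghini and Fogagnolo \cite{bf}.

Section 2 defines the configurations and the critical mass. Section 3 is a geometric digression which proves (\ref{main}) and its sharpness. The critical mass is derived in section 4, and section 5 discusses the scope of the result. We set $G=c=\hbar=k_B=1$.

\section{Horizon formation}

A slowly contracting star is idealized as a succession of equilibrium states. By an \emph{equilibrium configuration} we mean a smooth spacetime $\mathbb R\times Q$ with the following properties.
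\begin{itemize}
\item The metric is
\begin{equation}
g=-f\,(dt+\alpha)^2+\gamma~,
\end{equation}
where the function $f>0$, the one-form $\alpha$ and the Riemannian metric $\gamma$ are defined on $Q$. The slices of constant $t$ are spacelike. We write $K=\partial_t$, and assume no other Killing field.
\item The three-manifold $Q$ is connected, and is the union of a compact set and one asymptotically flat end. There $g$ differs from the Minkowski metric by $O(|x|^{-1})$, with first and second derivatives $O(|x|^{-2})$ and $O(|x|^{-3})$.
\item Einstein's equation holds with a spatially bounded source obeying the strong energy condition, $R_{ab}v^av^b\geq0$ for all timelike and null $v$.
\end{itemize}
The configuration is static if $\alpha=0$. In that case only, we also allow a \emph{hidden horizon}. This is a compact connected minimal boundary of $Q$, of area $4\pi r_H^2$, on which $\sqrt f=0$ and $|\nabla\sqrt f|=\kappa>0$. In its absence we put $r_H=0$.

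Gradients and areas $A$ refer to $\gamma$. Volume means spacetime volume per unit Killing time. The volume element, Tolman density and Tolman mass are
\begin{equation}
dV=\sqrt f\,d{\rm vol}_\gamma~,\qquad \sigma=\frac{R_{ab}K^aK^b}{4\pi f}\geq0~,\qquad M_T=\int\sigma\,dV~.
\end{equation}
For a fluid at rest with energy density $\epsilon$ and pressure $p$, one has $\sigma=\epsilon+3p$. For a static configuration without a horizon, $M_T$ is the total mass $M$.

The greatest redshift is $f_0^{-1/2}-1$, where $f_0=\inf f$. Since $K$ cannot be timelike on a stationary horizon, neither such a horizon nor an ergoregion can be approached unless $f_0\to0$. We call a family of horizonless configurations a \emph{contraction sequence} if $f_0$ varies continuously along it, with limits $1$ and $0$ at its two ends. Rotating fluid sequences that end in a black hole are discussed in \cite{meinel}.

For a given class of matter, $M_{crit}$ is the infimum, over all contraction sequences in the class, of the supremum of the mass along the sequence. We do not require baryon number, angular momentum or the equation of state to stay fixed. Any such requirement could only raise $M_{crit}$.

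\section{Digression}

\subsection{Light Rays and Area}

Let $E\subset Q$ be a bounded open set with smooth boundary, containing the hidden horizon if there is one. We need the inequality
\begin{equation}
A(\partial E)\geq4\pi r^2~,\qquad\text{where}\quad\frac{4\pi}{3}\,(r^3-r_H^3)=V(E)~, \label{iso}
\end{equation}
and $\partial E$ does not include the horizon. For static configurations this is the asymptotically flat case of Theorem A of \cite{bf}, whose curvature hypothesis is the null energy condition.

Since we also need (\ref{iso}) for $\alpha\neq0$ and $r_H=0$, we derive that case here. The method is Klartag's needle decomposition \cite{klartag}, developed for Finsler metrics by Ohta \cite{ohta}. The device of transporting $E$ to a very large set comes from Cavalletti and Manini \cite{manini}.

\paragraph{A wave front.}
The time of flight of light along a curve in $Q$ is its length in the complete Finsler metric $F(v)=f^{-1/2}|v|_\gamma-\alpha(v)$. Let $d(x,y)$ be the least time from $x$ to $y$. By Fermat's principle, the geodesics of $F$ are projections of null geodesics. We normalize their tangents $k$ by $g(k,K)=-1$. The affine parameter $\lambda$ is then arc length in the metric $f\gamma$.

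Let $S$ be the coordinate sphere of radius $L$. Error terms $o(1)$ refer to $L\to\infty$ with $E$ fixed, and are uniform. After rescaling by $1/L$, a minimizing geodesic from $\bar E$ to $S$ has length $1+o(1)$, so it approaches a radial segment. By the geodesic equation, the approach is $C^1$ away from the origin. Such a geodesic therefore meets $S$ only at its end, does so almost orthogonally, and has affine length $L(1+o(1))$.

Apply Kantorovich duality \cite{villani} to the continuous cost $d$, the measure $dV$ on $E$, and the multiple of area on $S$ with the same total. It provides a continuous function $\psi$ on $S$ and a coupling of the two measures, concentrated on pairs $(x,y)$ that attain
\begin{equation}
\phi(x)=\min_{y\in S}\,[\,d(x,y)+\psi(y)\,]~. \label{phi}
\end{equation}
Call a minimizing geodesic from $x\in\bar E$ to such a $y$ a \emph{ray}, if it is not contained in a longer one of the same kind. By compactness, every point of $E$ lies on a ray. The triangle inequality gives
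\begin{equation}
\phi(x)-\phi(x')\leq d(x,x')~, \label{lip}
\end{equation}
with equality when $x'$ follows $x$ on a ray.

\paragraph{Regularity.}
We use a standard barrier argument, as in \cite{fm}. For small $\delta>0$, let $G_\delta$ be the compact set of points lying on a ray at least a time $\delta$ from both its ends. For $x\in G_\delta$, let $x_\mp$ be the points a time $\delta$ earlier and later. Then
\[
\phi(x_-)-d(x_-,\cdot)\;\leq\;\phi\;\leq\;\phi(x_+)+d(\cdot,x_+)~,
\]
with equality at $x$. Both barriers are smooth near $x$, with uniform $C^2$ bounds. Hence $d\phi$ exists and is Lipschitz on $G_\delta$. By Whitney's extension theorem, $\phi$ agrees there to first order with a $C^{1,1}$ function.

By (\ref{lip}), the covector $d(t+\phi)$ is nonnegative on the future light cone and vanishes on $k$. It follows that
\begin{equation}
k_a=-\nabla_a(t+\phi)\qquad\text{on }G_\delta~. \label{grad}
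\end{equation}
In particular, an interior point of one ray lies on no other ray.

Enumerate the sets $G_{1/j}\cap\{\phi=c\}$, with $j$ a large integer and $c$ rational. Label each ray by its point $z$ in the first of these sets that it meets. The labels form Borel subsets of countably many $C^{1,1}$ graphs, with coordinate measure $dz$. Write the rays as $X(\lambda,z)$, with $\lambda_-(z)\leq\lambda\leq\lambda_+(z)$. The map $X$ is locally Lipschitz, and we define $R\geq0$ by $dV=R^2\,d\lambda\,dz$.

For almost every $z$, we have $R>0$ throughout $(\lambda_-,\lambda_+)$. Indeed, by Lusin's theorem we may restrict the labels to a compact set on which $\lambda_\pm$ are continuous. The images of parameters near a given interior one then lie in a common $G_\delta$. Following them along (\ref{grad}) to $\{\phi=c\}$ gives a Lipschitz local inverse of $X$. So the Jacobian is nonzero whenever $z$ is a density point at which $k$ is differentiable.

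\paragraph{Focusing.}
By (\ref{grad}), the rays are null normals to the $C^{1,1}$ graphs, placed at $t=0$. For almost every $z$ their twist therefore vanishes, and their expansion is $2R'/R$, the prime denoting $d/d\lambda$. Raychaudhuri's equation gives
\begin{equation}
R''\leq-\tfrac12R_{ab}k^ak^b\,R\leq0~. \label{ray}
\end{equation}

Put $v(z)=\int_{X\in E}R^2\,d\lambda$, so that $\int v\,dz=V(E)$. The coupling sends the interior points of a ray to its end point on $S$. Thus, for any Borel set of labels, $\int v\,dz$ is at most $V(E)/A(S)$ times the area of the corresponding end points. The end point map has Jacobian $R(\lambda_+)^2(1+o(1))$, so almost everywhere
\begin{equation}
R(\lambda_+)^2\geq(1-o(1))\,\frac{4\pi L^2}{V(E)}\,v~. \label{bal}
\end{equation}

Consider a ray with $v>0$. Let $\lambda_e$ be its last exit from $E$, and put $R_e=R(\lambda_e)$. If $R'(\lambda_e)\geq0$, concavity gives
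\[
R_e^3\geq3\int_{\lambda_-}^{\lambda_e}R^2R'\,d\lambda\geq3R'(\lambda_e)\,v~.
\]
So $R'(\lambda_e)\leq R_e^3/3v$ in every case. Using (\ref{ray}) again,
\[
R(\lambda_+)\leq R_e+L(1+o(1))\,\frac{R_e^3}{3v}~.
\]
With $\beta=R_e^2/v$, this and (\ref{bal}) give $\beta\,(L^{-1}+\beta/3)^2\geq(1-o(1))\,4\pi/V(E)$. Therefore
\begin{equation}
R_e^2\geq\left[\left(\frac{36\pi}{V(E)}\right)^{1/3}-o(1)\right]v~. \label{exit}
\end{equation}

For small $\eta$, the segments $\lambda_e<\lambda<\lambda_e+\eta$ are disjoint and lie in the outer collar of $E$ of width $\eta$ in the metric $f\gamma$. That collar has volume $\eta A(\partial E)+O(\eta^2)$. Fatou's lemma gives $\int_{v>0}R_e^2\,dz\leq A(\partial E)$. Integrating (\ref{exit}) and letting $L\to\infty$, we obtain $A(\partial E)^3\geq36\pi V(E)^2$, which is (\ref{iso}).

\subsection{Depth of the Potential Well}

We may assume $f_0<1$. Killing's equation implies
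\begin{equation}
\Delta_\gamma\sqrt f=\sqrt f\,\left(4\pi\sigma-\omega_{ab}\omega^{ab}\right)\leq4\pi\sigma\sqrt f~, \label{poisson}
\end{equation}
where $\omega_{ab}$ is the vorticity of $K/\sqrt f$. For $f_0<\tau<1$, the set $E_\tau=\{f<\tau\}$ is bounded. Let $r(\tau)$ be its radius as defined in (\ref{iso}), and put
\[
\mu(\tau)=\kappa r_H^2+\int_{E_\tau}\sigma\,dV~.
\]
By Sard's theorem, almost every $\tau$ is a regular value. For these, the divergence theorem applied to (\ref{poisson}) and the coarea formula give
\[
\int_{\partial E_\tau}|\nabla\sqrt f|\,dA\leq4\pi\mu~,\qquad
\int_{\partial E_\tau}\frac{dA}{|\nabla\sqrt f|}=2\,\frac{dV(E_\tau)}{d\tau}=8\pi r^2\frac{dr}{d\tau}~.
\]
By the Cauchy--Schwarz inequality and (\ref{iso}), the product of the two integrals is at least $(4\pi r^2)^2$. Hence
\begin{equation}
1\leq\frac{2\mu}{r^2}\,\frac{dr}{d\tau}~. \label{newton}
\end{equation}
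This says that $f/2$, as a function of $r$, rises no faster than a Newtonian potential, however strong the field.

For $x$ with $f(x)<1$, let $\varrho(x)$ be the limit of $r(\tau)$ as $\tau$ decreases to $f(x)$. Since $r$ is nondecreasing, $\int_{f(x)}^1r^{-2}(dr/d\tau)\,d\tau\leq1/\varrho(x)$. Integrating (\ref{newton}) over $\tau$ and exchanging the order of integration, we find
\begin{equation}
1-f_0-2\kappa r_H\leq2\int_{f<1}\frac{\sigma}{\varrho}\,dV~. \label{master}
\end{equation}
The set $\{\varrho\leq r\}$ is an increasing union of sublevel sets of $f$, each of volume at most $\frac{4\pi}3(r^3-r_H^3)$. For every nonincreasing $h\geq0$, it follows that
\begin{equation}
\int_{f<1}h(\varrho)\,dV\leq4\pi\int_{r_H}^\infty h(r)\,r^2\,dr~. \label{rearr}
\end{equation}

Now suppose $\sigma\leq s$, and define $a$ by $M_T=\frac{4\pi}3s\,(a^3-r_H^3)$. Insert
$\sigma/\varrho\leq\sigma/a+s\,(1/\varrho-1/a)_+$
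in (\ref{master}), where the subscript denotes the positive part. Using (\ref{rearr}), we obtain
\begin{equation}
1-f_0-2\kappa r_H\;\leq\;4\pi s\,(a^2-r_H^2)\;\leq\;(36\pi sM_T^2)^{1/3}~. \label{sharp}
\end{equation}
The last step uses $a^2-r_H^2\leq(a^3-r_H^3)^{2/3}$, and is an equality when $r_H=0$. This proves (\ref{main}).

\subsection{Sharpness}

The first inequality in (\ref{sharp}) is optimal whenever $4\pi s\,(a^2-r_H^2)<1$. To see this, take a smooth function $0\leq\sigma(r)\leq s$ supported in $(r_H,a)$, and set
\begin{gather*}
g=-f\,dt^2+\frac{dr^2}{fP^2}+r^2d\Omega^2~,\\
f=1-\frac{2\mu}{r}-8\pi\int_r^\infty\sigma x\,dx~,\qquad \mu=\kappa r_H^2+4\pi\int_{r_H}^r\sigma x^2\,dx~.
\end{gather*}
If $r_H>0$, take $P=1$ and fix $\kappa$ by $f(r_H)=0$. If $r_H=0$, then $f=f_0$ in the central ball where $\sigma=0$. Inside that ball let $P(r)$ decrease smoothly from the constant $f_0^{-1/2}$ near the origin to $1$, and keep $P=1$ outside. The centre is then regular.

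Here $f'=2\mu/r^2$. The Tolman density is $P(r^2Pf')'/8\pi r^2=\sigma$. In terms of the radial and tangential pressures, Einstein's equation gives
\[
8\pi r^2p_r=P^2(rf)'-1\leq0~,\qquad \epsilon+p_r=-\frac{fPP'}{4\pi r}\geq0~,
\]
because $(rf)'=1-8\pi\int_r^\infty\sigma x\,dx$. Hence $\epsilon\geq0$ and $2(\epsilon+p_t)=\sigma+\epsilon-p_r\geq0$. The weak and strong energy conditions both hold. Finally,
\[
1-f_0-2\kappa r_H=8\pi\int\sigma r\,dr~,
\]
which tends to $4\pi s\,(a^2-r_H^2)$ as $\sigma$ tends to $s$ on $(r_H,a)$.

\section{Critical Mass}

\paragraph{Bounded density.}
Along a contraction sequence with $\sigma\leq s$, inequality (\ref{main}) forces $\sup M_T\geq M_*$. Conversely, take the horizonless metrics of section 3.3 with a fixed profile in $r/a$, and increase $a$ from zero until $f_0\to0$. Their final mass tends to $M_*$ as the profile tends to $s$. Thus \emph{for matter with $\sigma\leq s$, the critical Tolman mass is exactly}
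\begin{equation}
M_*=\frac1{\sqrt{36\pi s}}\simeq4.5\,M_\odot\left(\frac{2.7\times10^{14}~{\rm g\,cm^{-3}}}{s}\right)^{1/2}.
\end{equation}

The same mass governs a hidden horizon. By (\ref{main}), its Hawking temperature $T=\kappa/2\pi$ satisfies
\begin{equation}
T\geq\frac1{4\pi r_H}\left[1-\left(\frac{M_T}{M_*}\right)^{2/3}\right]. \label{temp}
\end{equation}
A tiny horizon in a subcritical body is therefore very hot. If instead $M_T$ may exceed $M_*$ by any fixed amount, the metrics of section 3.3 give small horizons with $T$ arbitrarily close to zero.

\paragraph{Bound fermion stars.}
We now drop the density bound and consider horizonless perfect fluid configurations, with four-velocity $u$ and pressure $p\geq0$. The fluid consists of particles of mass $m$ and number density $n$, and $\epsilon=p=0$ where $n=0$. Elsewhere we assume two inequalities:
\begin{align}
\epsilon&\geq n\sqrt{m^2+\tfrac9{16}\,p_F^2}~,\qquad p_F=(6\pi^2n/\nu)^{1/3}~, \label{pauli}\\
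-(\epsilon+p)\,u_aK^a&\leq mn~. \label{bound}
\end{align}

The first expresses the Pauli principle for $\nu$ internal states, with $\nu=2$ for neutrons. The mean magnitude of the momentum is at least $3p_F/4$, and $\sqrt{m^2+k^2}$ is convex and increasing in $k$. So (\ref{pauli}) holds at any temperature and for any nonnegative interaction energy. An attraction that cancels part of the kinetic energy can be allowed for by raising $\nu$. The second is Bernoulli's criterion that the fluid be gravitationally bound. No functional relation among $\epsilon$, $p$ and $n$ is assumed.

We take the slices of constant $t$ to be maximal. The usual slices of static and circularly rotating stars are of this kind, and maximal slicings exist for strictly stationary asymptotically flat spacetimes in general \cite{bco}.

For a unit timelike vector $U$ at rapidity $\chi$ relative to the fluid, Einstein's equation gives
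\begin{equation}
\frac{R_{ab}U^aU^b}{4\pi}=\epsilon+3p+2(\epsilon+p)\sinh^2\chi~. \label{ric}
\end{equation}
First let $U$ be the normal to the slices. Their lapse $N$ obeys $D^2N\geq NR_{ab}U^aU^b$, where $D^2$ is the Laplacian of the slice and the omitted term is $N$ times the squared extrinsic curvature. The flux of $DN$ at infinity is $4\pi$ times the Komar mass, which equals the ADM mass $M$ \cite{beig}. Since $dV$ is $N$ times the volume element of the slice,
\begin{equation}
\int(\epsilon+3p)\,dV\leq M~. \label{adm}
\end{equation}

Next put $e=\epsilon/mn$ and $H=(\epsilon+p)/mn$, so that $1<e\leq H$. Inequality (\ref{pauli}) is equivalent to
\begin{equation}
mn\leq b\,(e^2-1)^{3/2}~,\qquad b=\frac{32\,\nu m^4}{81\pi^2}~. \label{pauli2}
\end{equation}
The function $(e^2-1)^{3/2}(3H-2e)$ increases with $e$ on $(1,H]$, as its logarithmic derivative exceeds $3/e-2/e$. Therefore
\begin{equation}
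\epsilon+3p=mn\,(3H-2e)\leq b\,H(H^2-1)^{3/2}~. \label{dens}
\end{equation}

Now let $U=K/\sqrt f$, and put $Y=1/f_0-1$. Inequality (\ref{bound}) reads $H\sqrt f\cosh\chi\leq1$. It implies
\begin{equation}
H^2-1\leq Y~,\qquad\sinh^2\chi\leq Y-(H^2-1)~. \label{speed}
\end{equation}
Define
\begin{equation}
s=b\,(1+Y)^{1/2}\,Y^{3/2}=\frac{b\,(1-f_0)^{3/2}}{f_0^2}~,\qquad q=\frac{\epsilon+3p}{s}~. \label{cap}
\end{equation}
By (\ref{dens}) and (\ref{speed}), we have $0\leq q\leq1$ and $H^2-1\geq Yq^{2/3}$. Then (\ref{ric}) and (\ref{speed}) give
\begin{equation}
\sigma\leq s\,q\left[1+2Y(1-q^{2/3})\right]=s\int_0^qw(x)\,dx~,\qquad w(x)=1+2Y\left(1-\tfrac53x^{2/3}\right). \label{trade}
\end{equation}
This controls the internal motion: matter that is bound cannot be both very dense and very fast.

Suppose $f_0\geq4/7$, so that $w\geq0$ on $[0,1]$, and let $W(y)=\int_0^1(w(x)-y)_+\,dx$. For every $y\geq0$, (\ref{trade}) implies
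\[
\sigma\leq y\,(\epsilon+3p)+s\,W(y)~.
\]
Choose $y=\varrho/a$, with $a>0$ a constant. Combining (\ref{master}), (\ref{rearr}) and (\ref{adm}),
\begin{equation}
1-f_0\leq\frac{2M}{a}+8\pi s\int_0^\infty W(r/a)\,r\,dr=\frac{2M}{a}+\frac{4\pi}{3}\,sIa^2~,
\end{equation}
where
\begin{equation}
I=\int_0^1w^3\,dx=1+\frac{16}{7}\,Y^2+\frac{128}{567}\,Y^3~.
\end{equation}
The choice $a^3=3M/4\pi sI$ gives $(1-f_0)^3\leq36\pi sIM^2$. Substituting (\ref{cap}) and restoring $M_P$, we conclude that \emph{every bound fermion star with $f_0\geq4/7$ satisfies}
\begin{equation}
M\geq\frac{3\sqrt\pi}{16}\left(\frac{2}{\nu I}\right)^{1/2}f_0\,(1-f_0)^{3/4}\,\frac{M_P^3}{m^2}~. \label{mass}
\end{equation}
A static fluid is at rest, so $\sigma=\epsilon+3p\leq s$ and $M_T=M$. In that case (\ref{main}) gives (\ref{mass}) with $I=1$, for all $f_0$.

Set $\nu=2$ and $m=m_n$. Every contraction sequence passes through $f_0=3/4$, where $Y=1/3$ and $I<1.263$. Inequality (\ref{mass}) then yields
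\begin{equation}
\frac{M_{crit}}{M_P}>0.078\,\frac{A_{Cn}}{A_P}~, \label{crit}
\end{equation}
which is (\ref{maj}). In fact, a star whose mass stays below this value cannot contract in equilibrium even to the redshift $2/\sqrt3-1\simeq0.15$. For static sequences, taking $f_0=4/7$ raises the coefficient to $0.100$.

\paragraph{The best possible coefficient.}
Consider static fluid spheres with $\epsilon=\epsilon_0\,\zeta(r/r_0)$. Here $\zeta$ is smooth and nonincreasing, equal to $1$ near the origin, and positive exactly on $[0,1)$. Let $\theta=3\int\zeta x^2dx>8/9$. For each compactness $C=2M/r_0$, choose $\epsilon_0=b\,C^{3/2}(1-C)^{-2}$. Then
\begin{equation}
M=\left(\frac{3}{32\pi\theta b}\right)^{1/2}(1-C)\,C^{3/4}~. \label{upper}
\end{equation}

The lapse $N$ solves the linear equation of pressure isotropy, and depends continuously on $C$. As long as it is positive, the Tolman--Oppenheimer--Volkoff equation gives $p\geq0$ and $N'\geq0$. By Buchdahl's theorem \cite{buch}, a regular fluid sphere with nonincreasing density has $C<8/9$. So $N(0)$ first reaches zero at some $C\leq8/9$, and the spheres before that form a contraction sequence.

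Define $mn=(\epsilon+p)N$, so that (\ref{bound}) holds. Hydrostatic balance reads $(mn)'=\epsilon'N$. Integrating inward from $r_0$ gives $mn\leq\epsilon\sqrt{1-C}$. Hence $e^2-1\geq C/(1-C)$, and
\[
mn\leq\epsilon_0\sqrt{1-C}=b\left(\frac{C}{1-C}\right)^{3/2}\leq b\,(e^2-1)^{3/2}~,
\]
which is (\ref{pauli2}). The mass (\ref{upper}) is greatest at $C=3/7$. Letting $\theta\to1$, we find for $\nu=2$
\begin{equation}
0.078<\frac{M_{crit}\,m_n^2}{M_P^3}<0.185~. \label{bracket}
\end{equation}
For static sequences the same holds with $0.100$ on the left. For other $\nu$, these numbers are multiplied by $(2/\nu)^{1/2}$.

\paragraph{Size of the redshifted region.}
For a bound fermion star with $f_0\geq4/7$, (\ref{trade}) gives $\sigma\leq s$, and so $\mu\leq\frac{4\pi}3sr^3$. Integrating (\ref{newton}) gives $\tau-f_0\leq\frac{4\pi}3s\,r(\tau)^2$. By (\ref{iso}), every smooth surface enclosing $E_\tau$ has area at least $3(\tau-f_0)/s$. For neutrons, with $f_0=3/4$ and $\tau=7/8$, this is
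\begin{equation}
\frac{A}{A_P}\geq\frac{2187\pi^2}{1024}\left(\frac{A_{Cn}}{A_P}\right)^2>21\left(\frac{A_{Cn}}{A_P}\right)^2. \label{area}
\end{equation}

\section{Discussion}

The form of the critical mass proposed in \cite{pm} is correct for contraction through equilibrium states, and needs neither an interior metric nor a specific equation of state. Its derivation requires only the classical focusing of light and the Pauli principle, through which alone $\hbar$ enters (\ref{crit}).

An area inequality is central here too, but the relevant area is much larger. The argument of \cite{pm} uses a lower bound of order $A_{Cn}$ on the area of the incipient horizon. By (\ref{area}), once $f_0$ has fallen to $3/4$, the deeper half of the potential well cannot be enclosed in less area than that of a sphere of radius $3.5$~km. A link between the critical mass and the thermal state of a hidden horizon survives in the precise form (\ref{temp}).

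Three limitations should be kept in view. First, the results concern smooth equilibrium configurations. They do not exclude dynamical collapse of a lighter star that loses equilibrium at low redshift or is violently compressed. Hidden horizons have been treated only in the static case.

Second, the critical mass has been found exactly for bounded Tolman density, but has only been bracketed under (\ref{pauli}) and (\ref{bound}). The extremal bodies of section 3.3 are under radial tension, and our argument does not exploit the additional focusing produced by a fluid. Doing so may narrow (\ref{bracket}).

Third, the bound (\ref{crit}), about $0.14\,M_\odot$, is far below the maximum mass of a real neutron star. By (\ref{bracket}), hypotheses this weak cannot give more than about $0.34\,M_\odot$, so higher values need further input, such as the pressure law of nuclear matter. The present bound complements such calculations by holding for every shape and stationary flow at once.

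\end{document}
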